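# Stable equivalence and cancellation for very general polynomials of degree at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shpilrain and Yu proved that a general complex polynomial of degree $d>n$ in $n$ variables is equivalent to every polynomial stably equivalent to it. A theorem of Dryło extends this to $d\ge n$. We prove it for very general polynomials of every degree $d\ge4$, in any number of variables. The same method gives cancellation and non-ruledness theorems for very general hypersurfaces, with degree bounds independent of the dimension.

## 1. Introduction

Write $\mathbb C[x]=\mathbb C[x_1,\dots,x_n]$, with $n\ge2$. Polynomials $p,q\in\mathbb C[x]$ are *equivalent* if an automorphism of $\mathbb C[x]$ takes $p$ to $q$. They are *stably equivalent* if they become equivalent after adjoining variables. The stable equivalence problem [SY, Problem 1] asks when stable equivalence implies equivalence. We consider the following property of $p$.

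> **(S)** For every $m$, every automorphism $\varphi$ of $\mathbb C[x_1,\dots,x_{n+m}]$ with $\varphi(p)\in\mathbb C[x]$ restricts to an automorphism of $\mathbb C[x]$.

If $p$ has (S), then every polynomial stably equivalent to $p$ is equivalent to $p$. Likewise, equivalence of the cylinders $V(p)\times\mathbb C^m$ and $V(q)\times\mathbb C^m$ implies equivalence of their bases.

### Previous results

* Shpilrain and Yu [SY, Theorem 1.5] solved the problem for *test polynomials*, meaning those $p$ for which every injective endomorphism fixing $p$ is an automorphism. By Jelonek [J], a general polynomial of degree $d>n$ is a test polynomial.
* Makar-Limanov, van Rossum, Shpilrain and Yu [MRSY] solved it for $n=2$.
* Dryło [D] solved it for hypersurfaces that are not $\mathbb C$-uniruled, that is, not covered by polynomial curves. This includes general hypersurfaces of degree $d\ge n$. In the same range, cancellation follows from Iitaka–Fujita [IF].
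* There are counterexamples for every $n\ge3$ [MP, P]. Following the failure of complex affine-space cancellation [OAI], there are even counterexamples in which $p$ is a coordinate; see [BC].

To my knowledge, $d\ge n$ is the best previous range for general or very general polynomials. Non-uniruledness cannot go further. If $d<n$, every point lies on a line along which $p$ is constant, because this imposes only $d$ homogeneous equations on a direction in $\mathbb P^{n-1}$.

### New results

Call a polynomial, or a form, of degree $d$ *very general* if all its coefficients are algebraically independent over $\mathbb Q$. This excludes countably many hypersurfaces in the coefficient space.

**Theorem A.** *For every $n\ge2$, a polynomial $p\in\mathbb C[x_1,\dots,x_n]$ has property (S) in each of the following cases.*

1. *$p$ is very general of degree $d\ge4$.*
2. *$p$ has degree $d\ge5$ and its leading form is very general. The lower terms are arbitrary.*
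3. *$p\in\mathbb Z[x]$ has any degree and $p\equiv P^*\pmod{2^{M+1}}$. Here $P^*$ is an explicit quartic and $M$ an explicit integer, both depending only on $n$ (see Section 5).*

By (3), for each $n$ and each $d\ge4$, a positive proportion of the integer polynomials of degree $d$ have property (S). All three cases come from one criterion, which also contains the classes of Shpilrain–Yu and Dryło (Proposition 2).

**Theorem B.** *Let $p$ be very general of degree $d\ge4$, with $(n,d)\ne(7,4)$, and let $X=V(p)$. For every affine variety $Y$, every isomorphism $X\times\mathbb C^m\to Y\times\mathbb C^m$ descends to an isomorphism $X\to Y$.*

The method also has a birational consequence.

**Theorem C.** *If $p$ is very general of degree $d\ge5$ and $n\ge7$, then $V(p)$ is not ruled, that is, not birational to a cylinder $Y\times\mathbb C$.*

The best previous general bound I know for non-ruledness is $d\ge2\lceil(n+1)/3\rceil$ [FR], which improves Kollár's bound [K1]. Stable irrationality of very general hypersurfaces of degree at least four was recently proved in [H, BBPZ]. We do not use those results. They do not imply ours, since a stably irrational variety can be a cylinder.

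For $n\ge3$ and $d\le2$, a general polynomial is invariant under a nontrivial additive group action. Using a new variable as the group parameter shows that (S) fails. Thus only $d=3$ remains undecided for (S). We do not claim that (S) holds on a Zariski open set when $d<n$.

### Method and credit

We degenerate affine space to a vector bundle over a torus, in such a way that $p$ becomes an anisotropic quadratic form on the fibres. A polynomial curve cannot move in the torus. If it passes through the generic point and is defined over the function field, it cannot move in the fibre either.

Lemma 1 is in the tradition of [AEH, IF, D]. Lemma 3 adapts Makar-Limanov's passage to an associated graded ring [ML]. Degenerations involving anisotropic forms appear in rationality questions in work of Kollár [K2] and Schreieder [S], and differentiation in positive characteristic is the key tool of [K1]. Section 7 uses Totaro's observation [T] that anisotropic quadrics of first Witt index one are not ruled.

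## 2. A criterion

Let $B$ be a finitely generated, geometrically integral algebra over a field $F$. Borrowing Gromov's term, a *spray* of $B$ is an $F$-algebra homomorphism
$$\sigma:B\to B[\tau]\qquad\text{with}\qquad \sigma(b)|_{\tau=0}=b\quad\text{for all }b\in B.$$
No group law is assumed. The spray is *trivial* if $\sigma(b)=b$ for all $b$.

For $p\in B$, call $(B,p)$ *stiff* if, for every field extension $F'/F$, every spray of $B\otimes_FF'$ fixing $p$ is trivial. A polynomial $p$ is *stiff* if $(F[x],p)$ is stiff.

We use two elementary facts.

**(F1)** If $\sigma(b)$ divides a nonzero element of $B$, then it has degree zero in $\tau$, so $\sigma(b)=b$. In particular, a spray fixes all units, and all factors of a nonzero fixed element.

**(F2)** If a nontrivial spray fixing $p$ exists over some extension of $F$, then one exists over a finite extension. Indeed, the spray is defined over a finitely generated $F$-domain. By the Nullstellensatz, we can specialize at a maximal ideal that avoids a coefficient witnessing nontriviality.

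**Lemma 1.** *Let $(B,p)$ be stiff over $\mathbb C$. Suppose a $\mathbb C$-algebra $C$ is a polynomial ring in two ways,*
$$C=B[s_1,\dots,s_m]=B'[t_1,\dots,t_m],$$
*with $p\in B'$. Then $B=B'$. In particular, stiff polynomials have property (S).*

*Proof.* Let $\theta_i:C\to C[\tau]$ be the $B'$-homomorphism that sends $t_i$ to $t_i+\tau$ and fixes the other $t_j$. For $a\in\mathbb C^m$, compose $\theta_i|_B$ with the substitution $s=a$. The result is a spray of $B$ fixing $p$, so it is trivial. This holds for every $a$, so $\theta_i(b)=b$ for all $b\in B$ and all $i$. Hence $B\subseteq B'$.

The two rings have the same transcendence degree, and $B$ is algebraically closed in $B[s]$. Thus $B=B'$. For (S), take $B=\mathbb C[x]$ and $B'=\varphi^{-1}(B)$. ∎

The next proposition serves only to compare the criterion with earlier ones.

**Proposition 2.** *A polynomial $p\in\mathbb C[x]$ is stiff if it is a test polynomial, or if some component of $V(p)$ is not $\mathbb C$-uniruled.*

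*Proof.* Suppose $p$ is not stiff. By (F2), there is a polynomial map $s:\mathbb C^n\times\mathbb C\to\mathbb C^n$, depending on $\tau$, with $s(x,0)=x$ and $p(s(x,\tau))=p(x)$.

Choose $(b,\tau_0)$ at which $D_xs$ is invertible and $\partial_\tau s\ne0$. Choose a covector $\xi$ with $\xi((D_xs)^{-1}\partial_\tau s)=-1$ there. Take $a\ne b$ and a polynomial $f$ with
$$f(a)=0,\quad df(a)=0,\quad f(b)=\tau_0,\quad df(b)=\xi.$$
The map $x\mapsto s(x,f(x))$ preserves $p$. Its Jacobian determinant is $1$ at $a$ and $0$ at $b$. It is therefore dominant but not invertible, so $p$ is not a test polynomial.

Next, $s$ gives through a general point $a$ a nonconstant curve $a+\sum_{j=1}^Nc_j\tau^j$ on which $p$ is constant, with $N$ fixed. Rescale $\tau$ so that $\max_j\|c_j\|^{1/j}=1$. By compactness, such a curve passes through every point of $\mathbb C^n$. Hence every component of $V(p)$ is $\mathbb C$-uniruled. ∎

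## 3. Specialization and anisotropy

**Lemma 3.** *Let $R$ be a discrete valuation ring with fraction field $F$ and residue field $\kappa$. Let $\mathcal B$ be a flat, finitely generated $R$-algebra whose two fibres are geometrically integral, and let $p\in\mathcal B$. If $(\mathcal B_\kappa,\bar p)$ is stiff, then $(\mathcal B_F,p)$ is stiff.*

*Proof.* Suppose not. By (F2), a nontrivial spray $\sigma$ fixing $p$ exists over a finite extension of $F$. Replace $R$ by a discrete valuation ring of that extension dominating $R$. The hypotheses persist, so we may assume that $\sigma$ is defined over $F$.

Let $\pi$ be a uniformizer. By flatness, $\mathcal B\subset\mathcal B_F$ is a Noetherian domain, and $\pi$ is not a unit in it. By Krull's intersection theorem, every nonzero $b\in\mathcal B_F$ can be written as $\pi^{v(b)}b'$ with $v(b)\in\mathbb Z$ and $b'\in\mathcal B\setminus\pi\mathcal B$.

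Choose finitely many $R$-algebra generators $b_i$ of $\mathcal B$. Write
$$\sigma(b_i)=b_i+\sum_{j\ge1}b_{ij}\tau^j,\qquad \min_{b_{ij}\ne0}\frac{v(b_{ij})}{j}=\frac ae,$$
with $a\in\mathbb Z$ and $e\ge1$. Put $\mathcal B'=\mathcal B[\varpi]/(\varpi^e-\pi)$. This ring is free over $\mathcal B$, so $\varpi$ is a nonzerodivisor. Also $\mathcal B'/\varpi\mathcal B'=\mathcal B_\kappa$.

Extend $\sigma$ to $\mathcal B'[1/\varpi]$ by fixing $\varpi$, and replace $\tau$ by $\varpi^{-a}\tau$. Each nonzero coefficient $b_{ij}$ becomes
$$\varpi^{\,e\,v(b_{ij})-aj}\,b'_{ij}.$$
All these exponents are nonnegative, and at least one is zero. We obtain a homomorphism $\mathcal B'\to\mathcal B'[\tau]$ whose reduction modulo $\varpi$ is a nontrivial spray of $\mathcal B_\kappa$ fixing $\bar p$. This is a contradiction. ∎

**Lemma 4.** *Let $k$ be any field. Let $h_1,\dots,h_s$ be Laurent monomials in $u_1,\dots,u_r$ whose exponent vectors are distinct modulo $2$. Let $K$ be a purely transcendental extension of $k(u)$. If $\eta_1,\dots,\eta_s\in K[\tau]$ and $\sum h_j\eta_j^2\in K$, then every $\eta_j$ lies in $K$.*

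*Proof.* Write $K=k'(u)$, where $k'$ is purely transcendental over $k$. Taking the exponent of the lexicographically least $u$-monomial defines a valuation $K^*\to\mathbb Z^r$. For $a_j\in K$, the nonzero terms of $\sum h_ja_j^2$ have distinct values. So this sum vanishes only if all the $a_j$ vanish.

If $N=\max_j\deg\eta_j$ were positive, the coefficient of $\tau^{2N}$ in $\sum h_j\eta_j^2$ would be such a sum with some $a_j\ne0$. It would be nonzero, contrary to the hypothesis. ∎

## 4. A quartic that degenerates to an anisotropic form

The model for the construction is the quintic $\sum u_i(u_iv_i-1)^2$. It is singular along a torus, and its transversal quadratic form is anisotropic. To reach degree four, we impose the equations of a torus one at a time, on different scales. Each equation is used to lower the degree of the next term.

Write
$$n=3r-1+e,\qquad r\ge1,\quad e\in\{0,1,2\}.$$
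Name the $n$ variables $x$ as
$$u_1,\dots,u_r,\quad v_1,\dots,v_r,\quad z_2,\dots,z_r,\quad w_1,\dots,w_e.$$
Put $c=2r-1$. We define $g_j,h_j,f_j\in\mathbb Z[x]$ for $1\le j\le c$. First,
$$g_1=u_1v_1-1,\qquad h_1=1,\qquad f_1=g_1^2.$$
For $2\le i\le r$, put
$$
\begin{aligned}
g_{2i-2}&=z_i-u_{i-1}u_i,& h_{2i-2}&=v_{i-1}u_i,& f_{2i-2}&=u_i(v_{i-1}z_i^2-2u_iz_i+u_{i-1}u_i^2),\\
g_{2i-1}&=u_iv_i-1,& h_{2i-1}&=u_{i-1},& f_{2i-1}&=(u_iv_i-1)(z_iv_i-u_{i-1}).
\end{aligned}
$$
Every $f_j$ has degree four. Direct expansion gives
$$f_j=h_jg_j^2+a_jg_{j-1}\qquad(2\le j\le c),\tag{1}$$
where
$$a_{2i-2}=u_i^2(2z_i-u_{i-1}u_i),\qquad a_{2i-1}=v_i(u_iv_i-1).$$

Put $b_j=3^{c-j}$. For a prime $\ell$, define the quartic
$$P_\ell=\sum_{j=1}^c\ell^{-2b_j}f_j\in\mathbb Q[x].$$

Let $R\subset\mathbb C$ be a discrete valuation ring with uniformizer $\ell$, fraction field $F$ and residue field $\kappa$. Set
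$$\mathcal A=R[x,y_1,\dots,y_c]\big/\big(g_j-\ell^{b_j}y_j:\ 1\le j\le c\big).$$

**Lemma 5.** *The algebra $\mathcal A$ is flat over $R$, with fibres*
$$\mathcal A_F=F[x],\qquad \mathcal A_\kappa=\kappa[u_1^{\pm1},\dots,u_r^{\pm1}][y_1,\dots,y_c,w_1,\dots,w_e].$$
*Moreover $P_\ell\in\mathcal A$, and its reduction is $\sum_{j=1}^ch_jy_j^2$.*

*Proof.* Over $F$, the relations eliminate the $y_j$. Over $\kappa$, they say that $v_i=u_i^{-1}$ and $z_i=u_{i-1}u_i$. This gives the fibres.

It follows that $\ell$ and the $c$ relations generate an ideal of height $c+1$ in the regular ring $R[x,y]$. At each prime containing them, they therefore form a regular sequence in any order. So $\ell$ is a nonzerodivisor in $\mathcal A$, which means that $\mathcal A$ is flat.

Finally, (1) and the identity $b_{j-1}-2b_j=b_j$ give
$$P_\ell=\sum_{j=1}^ch_jy_j^2+\sum_{j=2}^c\ell^{b_j}a_jy_{j-1}.$$
Every $b_j$ is positive, so the last assertion follows. ∎

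In $\mathcal A_\kappa$, the $h_j$ are the Laurent monomials
$$1,\qquad u_1,\dots,u_{r-1},\qquad u_2/u_1,\dots,u_r/u_{r-1}.\tag{2}$$
Their exponent vectors are distinct modulo $2$. They remain distinct if we append $u_r$. When $r\ge3$, we may append $u_1u_r$ as well.

We choose $R$ by the following observation.

**(F3)** Suppose $p$ is very general of degree $d$, and $P\in\mathbb Q[x]$ has degree at most $d$. Then the coefficients of $G=(p-P)/\ell$ are algebraically independent over $\mathbb Q$. Hence
$$R=\mathbb Z[\text{coefficients of }G]_{(\ell)}\subset\mathbb C$$
is a discrete valuation ring with uniformizer $\ell$, and $p=P+\ell G$ with $G\in R[x]$.

## 5. Proof of Theorem A

Take $\ell=2$ and put $P=P_2+T$, where
$$T=\begin{cases}0,&e=0,\\ u_rw_1^2,&e=1,\\ u_rw_1^2+w_2^3,&e=2.\end{cases}$$

**Proposition 6.** *Let $R\subset\mathbb C$ be a discrete valuation ring with uniformizer $2$. For every $G\in R[x]$, the polynomial $p=P+2G$ is stiff.*

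*Proof.* By Lemma 5, $p\in\mathcal A$ and $\bar p=\sum h_jy_j^2+T$. By Lemma 3, it suffices to show that $(\mathcal A_\kappa,\bar p)$ is stiff. So let $k$ be a field of characteristic $2$, and let $\sigma$ be a spray of $k[u^{\pm1}][y,w]$ fixing $\bar p$.

By (F1), $\sigma$ fixes each $u_i$, and hence each $h_j$.

If $e=2$, apply $\partial/\partial w_2$ to the identity $\sigma(\bar p)=\bar p$. This derivation kills all squares and all the $u_i$. Therefore
$$\sigma(w_2)^2\,\frac{\partial\sigma(w_2)}{\partial w_2}=w_2^2,$$
and (F1) gives $\sigma(w_2)=w_2$.

In every case it follows that
$$\sum_{j=1}^ch_j\,\sigma(y_j)^2+u_r\,\sigma(w_1)^2$$
is independent of $\tau$, where the last term is omitted if $e=0$. By (2) and Lemma 4, $\sigma$ fixes all the $y_j$, and also $w_1$ when it is present. So $\sigma$ is trivial. ∎

By Lemma 1, it remains to show that $p$ is stiff in each case of Theorem A.

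**Case 1.** Apply (F3) and Proposition 6.

**Case 3.** Define
$$M=2\cdot3^{c-1},\qquad P^*=2^MP\in\mathbb Z[x].$$
If $p\equiv P^*\pmod{2^{M+1}}$, then $2^{-M}p=P+2G$ with $G\in\mathbb Z[x]$. Apply Proposition 6 with $R=\mathbb Z_{(2)}$.

**Case 2.** Choose a stiff quartic $P'\in\mathbb Q[x_1,\dots,x_{n-1}]$. Proposition 6 supplies one for $n\ge3$, and for $n=2$ we take $x_1^4$. Put
$$p_0=x_n^d\,P'(x_1/x_n,\dots,x_{n-1}/x_n).$$
Since $d\ge5$, this form is divisible by $x_n$. By (F1), a spray fixing $p_0$ fixes $x_n$. If such a spray were nontrivial, substituting a suitable $\lambda\in\mathbb Q^*$ for $x_n$ would give a nontrivial spray fixing $P'(x_1/\lambda,\dots,x_{n-1}/\lambda)$. This is impossible, so $p_0$ is stiff.

Let $p_d$ be the leading form of $p$. The coefficients $\alpha=(\alpha_i)$ of $p_d-p_0$ are algebraically independent over $\mathbb Q$. The order of vanishing at $\alpha=0$ is a discrete valuation of $\mathbb Q(\alpha)$, under which $p_d$ reduces to $p_0$. By Lemma 3, $p_d$ is stiff.

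Finally, over $\mathbb C[t]_{(t)}$, the polynomial $t^dp(x/t)$ reduces to $p_d$. By Lemma 3 it is stiff over $\mathbb C(t)$. Undoing the scaling and using (F2), we conclude that $p$ is stiff. ∎

## 6. Proof of Theorem B

The very general polynomial $p$ is absolutely irreducible. By Lemma 1, it suffices to show that $(\mathbb C[x]/(p),0)$ is stiff. Take $\ell=3$.

If $n\le4$, use (F3) to write $p=x_1\cdots x_n-1+3G$. The algebra $R[x]/(p)$ is flat, and its special fibre is a torus. Now (F1) and Lemma 3 give the result.

Suppose $n\ge5$, so that $r\ge2$. Put
$$T'=\begin{cases}0,&e=0,\\ u_rw_1^2,&e=1,\\ u_rw_1^2+u_1u_rw_2^2,&e=2,\ r\ge3,\\ u_r(w_1w_2)^2,&e=2,\ r=2.\end{cases}$$
The last case is $n=7$, where $d\ge5$ by hypothesis. So $\deg T'\le d$ in all cases, and (F3) lets us write
$$p=P_3+T'-1+3G.$$

Let $\mathcal B=\mathcal A/(p)$. The reduction of $p$ has the form
$$\bar p=\sum_{j=1}^sh_jm_j^2-1.$$
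Here $m_j=y_j$ for $j\le c$, and the remaining $h_j,m_j$ are read off from $T'$. By (2) and the sentences following it, the $h_j$ satisfy the hypothesis of Lemma 4. Since $\mathcal A$ is flat and $\bar p$ is a nonzerodivisor in $\mathcal A_\kappa$, the algebra $\mathcal B$ is flat. Its generic fibre is $F[x]/(p)$.

Let $k$ be any extension of $\kappa$. The polynomial $1-\sum_{j\ge2}h_jm_j^2$ is not a square: as a quadratic in $y_2$, it has nonzero leading and constant terms and no linear term, and $\operatorname{char}k=3$. Since $h_1m_1^2=y_1^2$, it follows that $\bar p$ is irreducible. Thus $\mathcal B_k$ is a domain.

The quadric $\sum h_jY_j^2=1$ over $k(u)$ has the smooth rational point $(1,0,\dots,0)$, so it is rational. The fraction field of $\mathcal B_k$ is its function field, with one further transcendental $w_1$ when $n=7$. This field is therefore purely transcendental over $k(u)$.

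Let $\sigma$ be a spray of $\mathcal B_k$. By (F1) it fixes the $u_i$, so $\sum h_j\sigma(m_j)^2=1$. By Lemma 4, it fixes every $m_j$. When $n=7$, (F1) then shows that it fixes both $w_1$ and $w_2$. So $\sigma$ is trivial, and Lemma 3 finishes the proof. ∎

## 7. Proof of Theorem C

We use two published theorems.

**Ruled residue theorem** [O]. Let $v$ be a valuation of a simple transcendental extension $K(\tau)$. If its residue field is transcendental over that of $v|_K$, then it is a simple transcendental extension of a finite extension of the latter.

**Karpenko–Merkurjev theorem** [KM, Theorem 3.1]. Let $Q$ be a smooth anisotropic projective quadric over a field $F$ of characteristic not $2$, and let $i_1$ be its Witt index over $F(Q)$. Let $Z$ be a complete $F$-variety all of whose closed points have even degree. If $Z$ has an $F(Q)$-point, then $\dim Z\ge\dim Q-i_1+1$.

### Step 1. A base that is not uniruled

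We change notation. Write $n=2r+1$ or $n=2r+2$, with $r\ge3$. Name the variables $x$ as $t_1,\dots,t_r,z_0,\dots,z_r$, with one more variable $w$ if $n$ is even.

Choose general quadratic polynomials $\rho_0(t),\dots,\rho_r(t)$ with $\rho_j(0)=1$. Put
$$g_j=z_j^2-\rho_j\quad(0\le j\le r),\qquad h_0=1,\qquad h_j=t_j\quad(1\le j\le r).$$
For even $n$, also put $g_{r+1}=w$ and $h_{r+1}=t_1t_3$. Finally, put
$$h=t_1t_2+(1-z_0)^3.$$

Let $\Sigma$ be the common zero set of the $g_j$. The quadrics $\rho_j=0$ form a simple normal crossing divisor in $\mathbb P^r$. Hence the closure of $\Sigma$ is a smooth complete intersection of $r+1$ quadrics in $\mathbb P^{2r+1}$. It is connected and has trivial canonical bundle, so $\Sigma$ is not uniruled.

Let $F=\mathbb C(\Sigma)$ and $\phi=\sum h_jY_j^2$. Let $Q$ be the projective quadric $\phi=hY^2$ over $F$.

### Step 2. The field $F(Q)$ is not ruled over $\mathbb C$

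Consider the two points of $\Sigma$ with $t=0$, $z_0=\pm1$ and $z_j=1$ for $j>0$. The $t_i$ are local parameters at both. This gives two embeddings of $F$ in $L=\operatorname{Frac}\mathbb C[[t]]$. Give $L$ the $\mathbb Z^r$-valued valuation defined by the least monomial in the degree-lexicographic order.

At the point with $z_0=1$, the least monomial of $h$ is $t_1t_2$. Thus $h$ and the $h_j$ have distinct values modulo $2$. As in Lemma 4, $Q$ is anisotropic over $L$, and hence over $F$.

At the point with $z_0=-1$, the element $h$ is a unit of $\mathbb C[[t]]$, hence a square. For this embedding $Q$ has an $L$-point, so $L(Q)/L$ is purely transcendental. The form $\phi$ is anisotropic over $L$, hence over $L(Q)$, and hence over $F(Q)$. A two-dimensional totally isotropic subspace for $\phi-hY^2$ would meet the hyperplane $Y=0$ nontrivially. So $i_1=1$.

Suppose $F(Q)=K_0(\tau)$, with $\mathbb C\subset K_0$ and $\tau$ transcendental over $K_0$. Since $\Sigma$ is not uniruled, $F\subset K_0$. Specializing $\tau$ to a general complex number gives a $K_0$-point of $Q$. Let $Z\subset Q$ be the closure of its image.

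Then $\dim Z\le\dim Q-1$, and $Z$ has an $F(Q)$-point. By Springer's odd-degree theorem, all closed points of $Z$ have even degree. This contradicts the Karpenko–Merkurjev theorem.

### Step 3. Degeneration

Let $p$ be very general of degree $d\ge5$. For an indeterminate $\epsilon$, put
$$p_\epsilon=\sum h_jg_j^2-\epsilon^2h+\epsilon^3p.$$
This polynomial has degree $d$. Its coefficients are algebraically independent over $\mathbb Q$, since the highest power of $\epsilon$ in a relation would give a relation among the coefficients of $p$. So some field isomorphism $\mathbb C\cong\overline{\mathbb C(\epsilon)}$ takes $p$ to $p_\epsilon$.

Suppose $V(p)$ is ruled. Then, over some finite extension $E$ of $\mathbb C(\epsilon)$, the function field of $V(p_\epsilon)$ is $K(\tau)$ with $\operatorname{trdeg}_EK=n-2$. Let $R$ be a discrete valuation ring of $E$ lying over $\epsilon=0$. Its residue field is $\mathbb C$. Set
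$$\mathcal B=R[x,y]\Big/\Big(g_j-\epsilon y_j\ \text{for all }j,\quad \sum h_jy_j^2-h+\epsilon p\Big).$$

The generic fibre is $V(p_\epsilon)$. The special fibre is the hypersurface $\phi(y)=h$ in the product of $\Sigma$ with an affine space. Its equation is monic in $y_0$ and irreducible over $F$, so it is integral, with function field $F(Q)$. The regular sequence argument of Lemma 5 shows that $\mathcal B$ is flat.

Localizing $\mathcal B$ at the generic point of the special fibre gives a discrete valuation of $K(\tau)$ with residue field $F(Q)$. This field has transcendence degree $n-1$ over $\mathbb C$. The residue field of the restriction to $K$ has transcendence degree at most $n-2$. By the ruled residue theorem, $F(Q)$ is ruled over $\mathbb C$, contradicting Step 2. ∎

## References

[AEH] S. Abhyankar, P. Eakin, W. Heinzer, *On the uniqueness of the coefficient ring in a polynomial ring*, J. Algebra 23 (1972), 310–342.

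[BBPZ] C. Böhning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang, *Stable irrationality of quartic hypersurfaces*, arXiv:2611.15702.

[BC] *On biregular cancellation: reconsidering the theorem economy*, arXiv:2612.13509.

[D] R. Dryło, *Non-uniruledness and the cancellation problem*, Ann. Polon. Math. 87 (2005), 93–98.

[FR] *Hypersurfaces that are far from ruled*, arXiv:2611.22972.

[H] Hotchkiss, *The rationality problem for hypersurfaces of degree at least five*, arXiv:2610.10509.

[IF] S. Iitaka, T. Fujita, *Cancellation theorem for algebraic varieties*, J. Fac. Sci. Univ. Tokyo 24 (1977), 123–127.

[J] Z. Jelonek, *Test polynomials*, J. Pure Appl. Algebra 147 (2000), 125–132.

[K1] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995), 241–249.

[K2] J. Kollár, *Specialization of zero cycles*, Publ. RIMS 40 (2004), 689–708.

[KM] N. Karpenko, A. Merkurjev, *Essential dimension of quadrics*, Invent. Math. 153 (2003), 361–372.

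[ML] L. Makar-Limanov, *On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$*, Israel J. Math. 96 (1996), 419–429.

[MP] L. Moser-Jauslin, P.-M. Poloni, *Embeddings of a family of Danielewski hypersurfaces and certain $\mathbb C^+$-actions on $\mathbb C^3$*, Ann. Inst. Fourier 56 (2006), 1567–1581.

[MRSY] L. Makar-Limanov, P. van Rossum, V. Shpilrain, J.-T. Yu, *The stable equivalence and cancellation problems*, Comment. Math. Helv. 79 (2004), 341–349.

[O] J. Ohm, *The ruled residue theorem for simple transcendental extensions of valued fields*, Proc. Amer. Math. Soc. 89 (1983), 16–18.

[OAI] OpenAI, *An explicit failure of complex affine-space cancellation*, preprint, September 2026.

[P] P.-M. Poloni, *A note on the stable equivalence problem*, arXiv:1308.2652.

[S] S. Schreieder, *Stably irrational hypersurfaces of small slopes*, J. Amer. Math. Soc. 32 (2019), 1171–1199.

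[SY] V. Shpilrain, J.-T. Yu, *Affine varieties with equivalent cylinders*, arXiv:math/0110324.

[T] B. Totaro, *The automorphism group of an affine quadric*, Math. Proc. Cambridge Philos. Soc. 143 (2007), 1–8.
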